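\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}

\begin{document}

\title[Aleksandrov's estimate with Morrey drift]
{Aleksandrov's estimate with Morrey drift by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dong--Krylov version of Aleksandrov's
maximum principle, in which the drift is small in a Morrey space
containing $L_{d}$ and the free term is in $L_{p}$, $p<d$. The estimate
is deduced from the case of zero drift, with no loss in the critical
exponent, by one sup-convolution and Vitali's covering lemma.
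\end{abstract}

\maketitle

\section{Introduction and main result}

We work in $\bR^{d}$, $d\geq2$. The open ball of radius $r$ about $x$
is $B_{r}(x)$, and $B_{r}=B_{r}(0)$. We write $|E|$ and $I_{E}$ for the
measure and the indicator of a set $E$, and $t_{-}=\max(-t,0)$.
Fix $\delta\in(0,1]$ and denote by $\bS_{\delta}$ the set of symmetric
$d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$. Our
operators are
$$
L=a^{ij}D_{ij}+b^{i}D_{i},
$$
where $a$ and $b$ are measurable, with values in $\bS_{\delta}$ and
$\bR^{d}$, respectively.

Call $s\in(d/2,d]$ {\em admissible\/} if there is
$N_{0}=N_{0}(d,\delta,s)$ such that
\begin{equation}\label{nodrift}
u\leq\sup_{\partial B_{1}}u
+N_{0}\|(a^{ij}D_{ij}u)_{-}\|_{L_{s}(B_{1})}\quad\text{in }B_{1}
\end{equation}
for all such $a$ and all $u\in C^{\infty}(\bar B_{1})$. Let
$d_{*}=d_{*}(d,\delta)$ be the infimum of the admissible exponents.
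By H\"older's inequality every $s\in(d_{*},d]$ is admissible, and a
classical theorem of Fabes and Stroock \cite{FS} says that $d_{*}<d$.
We prove the following.

\begin{theorem}\label{main}
For any $p,q\in(d_{*},d)$ there are constants $\bar b>0$ and $N$,
depending only on $d,\delta,p,q$, with the following property.
If $R\in(0,\infty)$ and
\begin{equation}\label{morrey}
\frac{1}{|B_{\rho}|}\int_{B_{\rho}(x)\cap B_{R}}|b|^{q}\,dy
\leq\bar b\rho^{-q}\quad\text{for all }x\in B_{R},\ 0<\rho\leq2R,
\end{equation}
then every $v\in W^{2}_{p}(B_{R})$ satisfies
\begin{equation}\label{abp}
v\leq\sup_{\partial B_{R}}v+NR^{2-d/p}\|(Lv)_{-}\|_{L_{p}(B_{R})}
\quad\text{in }B_{R}.
\end{equation}
\end{theorem}

Estimates of this kind originate with Aleksandrov \cite{Al}, who had
$p=d$ and $b\in L_{d}$. Exponents $p<d$ were reached in \cite{FS} for
$b=0$, by Cabr\'e \cite{Ca95} for bounded $b$, by Fok \cite{Fo} for
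$b\in L_{d+\varepsilon}$, and by Krylov \cite{Kr1} for $b\in L_{d}$
(see \cite{JW} for an analytic proof). Condition \eqref{morrey} was
treated by Dong and Krylov \cite[Theorem 1.1]{DK}. They proved
\eqref{abp} for $d_{0}<q<d$ and $d_{0}d/q<p<d$, with a certain
$d_{0}=d_{0}(d,\delta)\in(d/2,d)$. Theorem \ref{main} contains their
result, because $d_{*}\leq d_{0}$ (Remark \ref{compare}).

The proof in \cite{DK} rests on Hessian estimates in Morrey spaces for
the Pucci equation \cite{BLP} and on Adams's theorem on Riesz potentials
\cite{Ad}. One can replace Adams's theorem with the inequality of
Chiarenza and Frasca \cite{CF} and work in Sobolev spaces, but the
$W^{2}_{p}$-theory of fully nonlinear equations \cite{Es,Wi} is then
still needed. A different proof, which also covers parabolic equations,
is due to Krylov \cite{Kr2}. It uses diffusion processes, Gehring's
lemma, and the method of continuity, and gives $p=q$ equal to an exponent
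produced by Gehring's lemma.

Here no nonlinear equation is solved, and no a priori bound on
derivatives is required. Besides \eqref{nodrift}, which has no drift and
also underlies the theory in \cite{Es,Wi,BLP}, we use only textbook
facts: the Dirichlet problem for linear equations with smooth
coefficients, Vitali's lemma, the area formula, and the twice
differentiability of convex functions almost everywhere.

The idea is to estimate the Green potential of a set $E$. Cover $E$ by
balls in which it has a small density $\theta$. Up to a harmless additive
term, the potential of $I_{E}$ is dominated by that of a function of size
$\theta^{1/s}+r|b|$ on each ball of radius $r$. By \eqref{morrey},
$r|b|$ is small on average over such a ball. Hence the best constant $M$
in the estimate of potentials of sets satisfies $M\leq N+M/2$.

The individual devices are known. Sup-convolutions are used as in the
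theory of viscosity solutions (see Jensen \cite{Je}). Measuring the
vertices of touching paraboloids, for which the equation matters only
where the gradient is small, goes back to Cabr\'e \cite{Ca97} and Savin
\cite{Sa}. Coverings at a fixed density come from Krylov and Safonov
\cite{KS}, and testing an operator on indicators from Stein and Weiss
\cite{SW}. Closing an estimate through the potential of $|b|$ is
also the strategy of \cite{Kr2}.

\begin{remark}\label{compare}
Let us check that $d_{*}\leq d_{0}$; this plays no role in
Section \ref{proof}. For a symmetric matrix $A$ put
$$
P(A)=\max_{\alpha\in\bS_{\delta}}\tr(\alpha A).
$$
The number $d_{0}$ in \cite{DK} is the threshold $n_{0}$ of \cite{BLP}
for $P$ in $B_{2}$. By the unweighted case of the main result of
\cite{BLP}, for bounded $f$ the problem $P(D^{2}\phi)=-f$ in $B_{2}$,
$\phi=0$ on $\partial B_{2}$, has a unique solution, and
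$\|\phi\|_{W^{2}_{s}(B_{2})}\leq N\|f\|_{L_{s}(B_{2})}$ for every
$s\in(d_{0},d]$. Given $a$ and $u$ as in \eqref{nodrift}, take
$f=(a^{ij}D_{ij}u)_{-}I_{B_{1}}$. Then $a^{ij}D_{ij}(u-\phi)\geq0$ in
$B_{1}$, so $u\leq\sup_{\partial B_{1}}u+2\sup|\phi|$ by the maximum
principle in $W^{2}_{d}$. The Sobolev embedding now shows that every
$s\in(d_{0},d]$ is admissible.

Since $b=0$ is allowed, $d_{*}$ cannot be lowered in the condition on
$p$ in Theorem \ref{main}. Its value is $2/(1+\delta^{2})$ for $d=2$
\cite{AIM}, and for $d\geq3$ it is computed in the recent preprint of
Chen, Trudinger, and Wang \cite{CTW}. We do not use these results.
\end{remark}

\section{Proof of Theorem \protect\ref{main}}\label{proof}

Passing to $v(Rx)$, $a(Rx)$, and $Rb(Rx)$, we may take $R=1$.
Let $s$ and $\gamma$ divide the interval $(d_{*},\min(p,q))$ into three
equal parts, so that
$$
d/2\leq d_{*}<s<\gamma<\min(p,q).
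$$
Below, $N,N_{1},N_{2}$ depend only on $d,\delta,p,q$. Until the final
approximation argument, $a$ and $b$ are assumed to be smooth on
$\bR^{d}$.

For smooth $u$ there is a measurable $\bS_{\delta}$-valued $\alpha$ with
$\alpha^{ij}D_{ij}u=P(D^{2}u)$. Thus \eqref{nodrift} and scaling give
\begin{equation}\label{pucci}
u(x_{0})\leq\sup_{\partial B_{\rho}(x_{0})}u
+N_{0}\rho^{2-d/s}\|(P(D^{2}u))_{-}\|_{L_{s}(B_{\rho}(x_{0}))}.
\end{equation}
This remains true if $u$ is only semiconvex, that is, if $u+C|x|^{2}$ is
convex on $\bR^{d}$ for some $C$. Indeed, such a function has a
second-order Taylor expansion at almost every point
\cite[Section 6.4]{EG}, which defines $D^{2}u$. Its mollifications
converge locally uniformly, and their Hessians are bounded below by
$-2C\,\Id$ and converge to $D^{2}u$ at each such point. So the dominated
convergence theorem applies.

The first step shows that a function cannot have a large maximum if it
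is a sufficiently strict subsolution outside a set of small density.

\begin{lemma}\label{density}
Let $E\subset B_{1}$ be open and $c,r>0$. Suppose that
$z\in C^{2}(\bar B_{1})$ vanishes on $\partial B_{1}$, that
$z(x_{0})=\max z>r^{2}$, and that
\begin{equation}\label{strict}
Lz\geq c+r|b|-I_{E}\quad\text{in }B_{1}\cap B_{r}(x_{0}).
\end{equation}
Then
$$
c\leq N_{1}\Big(\frac{|E\cap B_{r}(x_{0})|}{|B_{r}|}\Big)^{1/s}.
$$
\end{lemma}

\begin{proof}
For $x\in\bR^{d}$ set
$$
w(x)=\max_{y\in\bar B_{1}}\big(z(y)-\tfrac12|x-y|^{2}\big).
$$
Then $w+|x|^{2}/2$ is convex and $w\leq z(x_{0})=w(x_{0})$.
Take a point $x\in B_{r/2}(x_{0})$ at which $w$ has a second-order
expansion, and let $y$ be a maximizer. We have
$$
z(y)-\tfrac12|x-y|^{2}\geq z(x_{0})-\tfrac12|x-x_{0}|^{2}>0.
$$
Therefore $z(y)>0$ and $|x-y|\leq|x-x_{0}|<r/2$, so that
$y\in B_{1}\cap B_{r}(x_{0})$. At this interior maximum
$$
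Dz(y)=y-x,\qquad D^{2}z(y)\leq\Id.
$$
In particular $|Dz(y)|\leq r$, and the drift drops out of
\eqref{strict}:
\begin{equation}\label{contact}
a^{ij}(y)D_{ij}z(y)\geq c-I_{E}(y).
\end{equation}
Also, $w(x+\xi)\geq z(y+\xi)-|x-y|^{2}/2$ for small $\xi$, with equality
at $\xi=0$. Hence $D^{2}w(x)\geq D^{2}z(y)$ and
$P(D^{2}w(x))\geq c-I_{E}(y)$.

Put $T(y)=y-Dz(y)$ and
$$
\Gamma=E\cap B_{r}(x_{0})\cap\{D^{2}z\leq\Id,\ a^{ij}D_{ij}z\geq-1\}.
$$
If the above maximizer $y$ is in $E$, then $y\in\Gamma$ by
\eqref{contact}, and $x=T(y)\in T(\Gamma)$. Consequently,
$$
P(D^{2}w)\geq c-I_{T(\Gamma)}\quad\text{a.e. in }B_{r/2}(x_{0}).
$$
On $\Gamma$ the matrix $DT=\Id-D^{2}z$ is nonnegative and
$\delta\tr DT\leq\tr(aDT)\leq d/\delta+1$. Thus $0\leq\det DT\leq N$
there, and the area formula \cite[Section 3.3]{EG} gives
$|T(\Gamma)|\leq N|E\cap B_{r}(x_{0})|$.

Finally, let $\kappa=c\delta/(2d)$ and $u=w-\kappa|x-x_{0}|^{2}$. Then
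$P(D^{2}u)\geq P(D^{2}w)-c\geq-I_{T(\Gamma)}$ a.e. in $B_{r/2}(x_{0})$,
and $u\leq u(x_{0})-\kappa r^{2}/4$ on $\partial B_{r/2}(x_{0})$.
By \eqref{pucci},
$$
\kappa r^{2}/4\leq Nr^{2-d/s}|E\cap B_{r}(x_{0})|^{1/s},
$$
as required.
\end{proof}

For $f\in L_{\gamma}(B_{1})$ let $Gf\in W^{2}_{\gamma}(B_{1})$ be the
solution of $Lu=-f$ in $B_{1}$ with $u=0$ on $\partial B_{1}$. Since the
coefficients are smooth and $\gamma>d/2$, the classical theory
\cite[Theorems 3.1, 6.14, 9.15, and Lemma 9.17]{GT} shows that $G$ is a
positivity preserving bounded linear operator from $L_{\gamma}(B_{1})$
to $C(\bar B_{1})$, and that $Gf\in C^{2}(\bar B_{1})$ for Lipschitz $f$.
In particular, the least constant $M$ such that
$$
GI_{E}\leq M|E|^{1/\gamma}\quad\text{for all open }E\subset B_{1}
$$
is finite, although so far it depends on the smoothness of $a$ and $b$.

Let $h\geq0$ be continuous on $\bar B_{1}$, $S=B_{1}\cap\{h>0\}$, and
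$\sigma>\gamma$. Writing $h=\int_{0}^{\infty}I_{\{h>t\}}\,dt$ and using
Chebyshev's inequality, we get
\begin{equation}\label{layer}
\begin{split}
Gh&\leq M\int_{0}^{\infty}
\min\big(|S|,\,t^{-\sigma}\|h\|_{L_{\sigma}(B_{1})}^{\sigma}\big)
^{1/\gamma}\,dt\\
&=\frac{\sigma}{\sigma-\gamma}\,M|S|^{1/\gamma-1/\sigma}
\|h\|_{L_{\sigma}(B_{1})}.
\end{split}
\end{equation}

\begin{theorem}\label{sets}
There is $\beta=\beta(d,\delta,p,q)>0$ such that $M\leq N$ whenever
\begin{equation}\label{global}
\int_{B_{\rho}(x)}|b|^{q}\,dy\leq\beta\rho^{d-q}
\quad\text{for all }x\in\bR^{d},\ \rho>0.
\end{equation}
\end{theorem}

\begin{proof}
Take a nonempty open set $E\subset B_{1}$ and a Lipschitz function $f$,
$0\leq f\leq1$, with nonempty compact support $K\subset E$.
For $\theta\in(0,1)$, to be chosen at the end, set
$$
V=|E|/\theta,\qquad c=2N_{1}\theta^{1/s}.
$$

If $x\in K$, the ratio $|E\cap B_{r}(x)|/|B_{r}|$ is continuous in $r$,
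equals one for $r\leq\dist(K,\partial E)$, and tends to zero as
$r\to\infty$. Choose $r(x)$ for which it equals $\theta$, and note that
$|B_{r(x)}|\leq V$. By Vitali's lemma \cite[Section 1.5]{EG}, among the
balls $B_{r(x)}(x)$, $x\in K$, there are disjoint ones
$B_{r_{k}}(x_{k})$ such that each $B_{r(x)}(x)$ lies in some
$B_{5r_{k}}(x_{k})$. They satisfy
$$
\sum_{k}|B_{r_{k}}|=\theta^{-1}\sum_{k}|E\cap B_{r_{k}}(x_{k})|\leq V,
$$
and there are finitely many of them, as $r_{k}\geq\dist(K,\partial E)$.

Take Lipschitz functions $\zeta_{k}$ with
$I_{B_{5r_{k}}(x_{k})}\leq\zeta_{k}\leq I_{B_{6r_{k}}(x_{k})}$, and
define the Lipschitz function
$$
h=\max_{k}\,(c+5r_{k}|b|)\zeta_{k}.
$$
By construction,
\begin{equation}\label{lower}
h\geq c+r(x)|b|\quad\text{in }B_{r(x)}(x),\ \text{for every }x\in K.
\end{equation}
Furthermore, $|\{h>0\}|\leq6^{d}V$, and by \eqref{global}
$$
\int_{B_{1}}h^{q}\,dy
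\leq\sum_{k}\int_{B_{6r_{k}}(x_{k})}(c+5r_{k}|b|)^{q}\,dy
\leq N(c^{q}+\beta)V.
$$
Thus \eqref{layer} with $\sigma=q$ yields
\begin{equation}\label{Gh}
Gh\leq NM(\theta^{1/s}+\beta^{1/q})V^{1/\gamma}.
\end{equation}

Now consider $z=Gf-Gh\in C^{2}(\bar B_{1})$, for which $Lz=h-f$.
Suppose that $\max z>0$. Since $Lz\geq0$ in $B_{1}\setminus K$, the
maximum is attained at some $x_{0}\in K$. By \eqref{lower}, inequality
\eqref{strict} holds with $r=r(x_{0})$. If $z(x_{0})>r(x_{0})^{2}$, then
Lemma \ref{density} gives $c\leq N_{1}\theta^{1/s}$, contrary to the
choice of $c$. Hence $z(x_{0})\leq r(x_{0})^{2}\leq NV^{2/d}$. So in any
case
$$
Gf\leq NV^{2/d}+Gh.
$$

Combine this with \eqref{Gh} and let $f\uparrow I_{E}$. As
$\gamma>d/2$, we have $|E|^{2/d}\leq N|E|^{1/\gamma}$. Dividing by
$|E|^{1/\gamma}$ and taking the supremum over $E$, we obtain
$$
M\leq N_{2}\theta^{-2/d}
+N_{2}(\theta^{1/s}+\beta^{1/q})\theta^{-1/\gamma}M,
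$$
where $N_{2}$ is independent of $\theta$ and $\beta$. Since $s<\gamma$,
we can fix $\theta$ so that $N_{2}\theta^{1/s-1/\gamma}\leq1/4$. With
$\beta=\theta^{q/s}$ the last term is at most $M/2$. Because $M$ is
finite, $M\leq2N_{2}\theta^{-2/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $a$ and $b$ be smooth, let \eqref{global} hold, and let
$v\in C^{\infty}(\bar B_{1})$. The function $f=(Lv)_{-}$ is Lipschitz and
$L(v-Gf)\geq0$. By the maximum principle, \eqref{layer} with $\sigma=p$,
and Theorem \ref{sets},
\begin{equation}\label{smooth}
v\leq\sup_{\partial B_{1}}v+Gf
\leq\sup_{\partial B_{1}}v+N\|(Lv)_{-}\|_{L_{p}(B_{1})}.
\end{equation}

In the general case put $a=\Id$ and $b=0$ outside $B_{1}$. If
$x'\in B_{\rho}(x)\cap B_{1}$, then $B_{\rho}(x)\cap B_{1}$ lies in the
ball about $x'$ of radius $\min(2\rho,2)$. Therefore \eqref{morrey} with
$\bar b=\beta/(2^{d}|B_{1}|)$ implies \eqref{global}.

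If $b$ is bounded, mollify $a$ and $b$ to get operators $L_{n}$. The
values of $a$ stay in $\bS_{\delta}$, and \eqref{global} is preserved by
Jensen's inequality. Take $v_{n}\in C^{\infty}(\bar B_{1})$ converging to
$v$ in $W^{2}_{p}(B_{1})$, and hence uniformly. Then $L_{n}v_{n}\to Lv$
in $L_{p}(B_{1})$, so \eqref{smooth} gives \eqref{abp}.

If $b$ is unbounded, we truncate it, much as in \cite{DK}. The operator
$L^{(n)}$ with drift $bI_{\{|b|\leq n\}}$ is covered by the previous
case, and
$$
(L^{(n)}v)_{-}\leq(Lv)_{-}+I_{\{|b|>n\}}|a^{ij}D_{ij}v|.
$$
The last term tends to zero in $L_{p}(B_{1})$, and \eqref{abp} follows.
\end{proof}

\begin{remark}
By duality, the argument also shows that, for smooth coefficients
satisfying \eqref{global}, the Green's function $g(x,y)$ of $L$ in
$B_{1}$ obeys $\sup_{x}\|g(x,\cdot)\|_{L_{p/(p-1)}(B_{1})}\leq N$.
\end{remark}

\end{document}
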